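\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\te}{\tilde e}
\newcommand{\tT}{\widetilde\Theta}

\begin{document}

\title[Hyperbolic spaces in the intersection graph]{Hyperbolic spaces of every dimension in the intersection graphs of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection graph of the free group $F_N$ is an analogue of the curve complex in which all geometry inherited from surfaces is collapsed. Kapovich and Lustig proved that it has infinite diameter. Working with its standard model, the co-surface graph, we prove that for every $n$ and all sufficiently large $N$ it contains a quasi-isometrically embedded copy of real hyperbolic $n$-space.

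As an application, the space of free arational $F_N$-trees, up to equivalence, contains spheres whose dimension tends to infinity with $N$. We also show that a finitely generated group embeds quasi-isometrically in one of these graphs if and only if it is word-hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

The curve graph of a surface is Gromov hyperbolic and has infinite diameter~\cite{MM}. For surfaces of large complexity it is also far from being a tree. Gabai~\cite{Ga} showed that its boundary is highly connected and has large dimension. Leininger and Schleimer~\cite{LS} showed that every real hyperbolic space $\HH^n$ embeds quasi-isometrically in some curve graph. These results use the linear structure of measured laminations and the flat geometry of quadratic differentials, and neither tool is available for a free group $F_N$.

Kapovich and Lustig~\cite{KL} constructed a continuous \emph{intersection form} between very small $F_N$-trees and geodesic currents. They defined the \emph{intersection graph} by joining a tree to a current when their intersection number is zero, and proved that its main component has infinite diameter. The graph was later shown to be hyperbolic in work of Mann and Reynolds; see~\cite{Ma}. We use the model introduced by Dowdall and Taylor, the \emph{co-surface graph} $\CS(F_N)$. Its vertices are the conjugacy classes of primitive elements. Two of them are adjacent if they are represented by simple closed curves on a common once-punctured surface with fundamental group $F_N$. The various models are compared in \cite[\S4]{DT2}.

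This is the analogue of the curve complex that is adapted to hyperbolic extensions of $F_N$. A finitely generated subgroup of $Out(F_N)$ has quasi-isometrically embedded orbits in $\CS(F_N)$ exactly when it is convex cocompact and purely atoroidal, and the associated extension is then word-hyperbolic~\cite{DT1,DT2}. The Gromov boundary $\partial\CS(F_N)$ is the space of \emph{free} arational trees, where trees with the same dual lamination are identified~\cite{DT2}.

Bestvina, Horbez and Wade~\cite{BHW} proved that $\dim\partial\CS(F_N)\le 2N-3$. For the free factor graph, lower bounds can be imported from once-punctured surfaces, and such surfaces are also the basis of the connectivity theorem of Bestvina, Chaika and Hensel~\cite{BCH}. In $\CS(F_N)$ the curve graph of each such surface has bounded diameter. A lower bound for $\CS(F_N)$ therefore requires large families of trees none of which is dual to a lamination on such a surface. Our main result provides them.

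\begin{theor}\label{thm:A}
For every $n\ge2$ there is $N_0$ such that the following holds for all $N\ge N_0$. There is a coarsely Lipschitz map $\HH^n\to Out(F_N)$ whose composition with an orbit map $Out(F_N)\to\CS(F_N)$ is a quasi-isometric embedding.
\end{theor}

The same copy of $\HH^n$ is then quasi-isometrically embedded in $Out(F_N)$, in the free splitting graph and in the free factor graph, since these spaces map to $\CS(F_N)$ in a coarsely Lipschitz way.

\begin{theor}\label{thm:B}$ $
\begin{enumerate}
\item For every $k$ and all sufficiently large $N$, the space $\partial\CS(F_N)$ of classes of free arational trees contains a $k$-sphere. The topological dimension of $\partial\CS(F_N)$ and the asymptotic dimension of $\CS(F_N)$ tend to infinity with $N$.
\item A connected graph of bounded valence embeds quasi-isometrically in $\CS(F_N)$ for some $N$ if and only if it is Gromov hyperbolic.
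\end{enumerate}
\end{theor}

To our knowledge, no lower bound growing with $N$ was known for either of the two dimensions in~(1).

The proof starts from a directed graph of large girth and modifies it by sliding the heads of edges along directed paths. Each sequence of slides is a folding sequence read backwards. We perform the slides in families with $n$ parameters. Different parameters require different slides, so a given head has to stay behind near a set of codimension one. We put these sets in general position, and thus only boundedly many heads stay behind at any parameter. Large girth prevents the corresponding edges from forming a loop. From this we deduce that every limit tree is free and indecomposable, which gives uniform progress in $\CS(F_N)$. The continuity of the intersection form is then used to show that distinct parameters diverge.

The statement of Theorem~\ref{thm:A} is modelled on~\cite{LS}, although the construction is different. Recording the parameter in a code at each scale is in the spirit of~\cite{BDS}, and our proof of indecomposability follows the Whitehead graph arguments of~\cite{BFH}. Our embeddings are not claimed to be equivariant for any group acting on $\HH^n$. The number $N_0$ grows very quickly with $n$, and we do not prove a lower bound linear in $N$ to match~\cite{BHW}.

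\section{Outer space, currents and the co-surface graph}

Let $cv(F_N)$ be the unprojectivized Outer space, and let $\overline{cv}(F_N)$ be its closure, which consists of the minimal very small $F_N$-trees. Marked graphs without a metric are regarded as vertices of the spine of Outer space. The spine is quasi-isometric to $Out(F_N)$. Choosing an embedded loop in a marked graph gives a coarsely equivariant, coarsely Lipschitz map $\pr$ from the spine to $\CS(F_N)$. We apply $\pr$ to metric graphs by forgetting the metric.

A tree $U$ is \emph{indecomposable} if, for any nondegenerate arcs $I,J\subseteq U$, the arc $J$ is covered by a finite sequence of translates of $I$ in which consecutive terms share a nondegenerate arc. A very small tree is free and arational if and only if it is free and indecomposable~\cite{Re}. We write $L(U)$ for the dual lamination of $U$, and $L'(U)$ for the set of its non-isolated leaves.

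\begin{prop}\label{prop:cs}
Let $N\ge3$. The graph $\CS(F_N)$ is hyperbolic, and:
\begin{enumerate}
\item There is $A=A(N)$ with the following property. If $G_1,G_2,G_3$ lie in this order on a geodesic of the Lipschitz metric on Outer space, and $x_i=\pr(G_i)$, then
$d(x_1,x_2)+d(x_2,x_3)\le d(x_1,x_3)+A$.
\item If $G_k\in cv(F_N)$ converge projectively to a free indecomposable tree, then the sequence $\pr(G_k)$ is unbounded.
\item Suppose that consecutive graphs $G_k$ are at bounded distance in the spine and that $\pr(G_k)$ is a quasi-geodesic ray. Then every projective accumulation point $U$ of $(G_k)$ is free and indecomposable, and $L(U)$ depends only on the endpoint of the ray.
\end{enumerate}
\end{prop}

These statements combine three results. Geodesics of Outer space project uniformly close to geodesics of the free factor graph \cite[Theorem~9.3]{BF}. A projectively convergent sequence tends to a boundary point of that graph exactly when its limit is arational, and the boundary point corresponds to the dual lamination of the limit \cite[\S8]{BR}. Finally, the map from the free factor graph to $\CS(F_N)$ preserves alignment, and it extends continuously to a homeomorphism from the set of classes of free arational trees onto $\partial\CS(F_N)$ \cite[\S\S3--4]{DT2}.

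\begin{prop}\label{prop:curr}$ $
\begin{enumerate}
\item {\rm (Kapovich--Lustig~\cite{KL})} There is a continuous map
\[\langle\ ,\ \rangle:\overline{cv}(F_N)\times Curr(F_N)\to\R_{\ge0},\]
homogeneous in each argument, with $\langle U,\eta_c\rangle=\|c\|_U$ for each counting current $\eta_c$.
\item {\rm (Coulbois--Hilion--Reynolds \cite[Corollary~1.4]{CHR})} If $U$ is free and indecomposable, $\mu\ne0$ and $\langle U,\mu\rangle=0$, then $supp(\mu)=L'(U)$.
\end{enumerate}
\end{prop}

We also need a consequence of bounded back-tracking.

\begin{lem}\label{lem:bbt}
Let $T\in cv(F_N)$, $U\in\overline{cv}(F_N)$, and let $f:T\to U$ be equivariant and $1$-Lipschitz. Suppose that $f$ is isometric on a segment of the axis of $c\in F_N$ whose length exceeds $2\vol(T/F_N)$ and is at most $\|c\|_T$. Then $\|c\|_U>0$.
\end{lem}

\begin{proof}
The back-tracking constant of $f$ is at most $\vol(T/F_N)$ \cite[Lemma~3.1]{BFH}. So if $y$ is the midpoint of the segment, then $f(y)$ lies in the interior of $[c^{-1}f(y),cf(y)]$.
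\end{proof}

\section{The base graph}

All graphs below are directed. Distances and girth ignore the directions, and a path is \emph{directed} if it crosses each of its edges forwards.

\begin{conv}\label{conv:const}
Fix $n$ and put
\begin{gather*}
h=n2^{n-1},\qquad s=h+n+1,\qquad \kappa_0=h+n+ns,\qquad g=\kappa_0+s,\\
\omega(k)=2^nk\,\bigl(2+2^n(h+1)\bigr),\\
a_1=n+1+\omega(\kappa_0),\qquad a_2=n+1+\omega(\kappa_0+a_1),\\
\kappa=\kappa_0+a_1+a_2,\qquad r=100\cdot3^n\bigl(\omega(\kappa)+8s\bigr)^2 .
\end{gather*}
\end{conv}

\begin{prop}\label{prop:base}
For all sufficiently large $N$ there is a finite connected graph $\Theta$ of rank $N$, with edges colored by $0,1,\dots,r$, such that:
\begin{enumerate}
\item The girth of $\Theta$ exceeds $10g$. Each vertex has at least $3r$ incoming and $3r$ outgoing edges.
\item For $1\le j\le r$ there is a strongly connected subgraph $Z_j$ of color $j$, called a \emph{zone}. Each of its vertices has three outgoing edges in $Z_j$, labelled $0,1,2$. Distinct zones are more than $g$ apart.
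\item For each vertex $x$ and each $j\ge1$ there are directed paths of color $j$ and length at most $2g$ from $x$ to $Z_j$ (the \emph{ascent}) and from $Z_j$ to $x$ (the \emph{descent}). They are embedded. No edge of a descent of color $j$ lies in $Z_j$ or in an ascent of color $j$.
\item Each vertex $x$ has at most two \emph{bad} colors. If $i$ is not bad for $x$, then $Z_i$ is more than $g$ away from $x$, and from all ascents and descents at $x$ of colors other than $i$.
\item Each $Z_j$ contains disjoint sets $S_j^1,S_j^2$ of $a_1$ and $a_2$ edges. The tails of these $a_1+a_2$ edges are pairwise more than $4g$ apart.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ have vertex set $\{x\in\Z_{\ge0}^r:\sum x_i=2g\}$. If $x'$ arises from $x$ by moving one unit between two coordinates, put an edge of each color $j\ge1$ from $x$ to $x'$. At each vertex put one loop of color $0$ and three loops of each color $j\ge1$.

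Embed the free group $\pi_1D$ in $SL_2(\Z)$, and let $D_p$ be the regular cover given by reduction modulo a prime $p$. Its girth tends to infinity with $p$. Let $Z_j$ be the preimage of the three loops of color $j$ at the vertex with $x_j=2g$. These loops generate a Zariski dense subgroup, which maps onto $SL_2(\mathbb F_p)$ for large $p$ by strong approximation~\cite{MVW}. So $Z_j$ is connected. It is strongly connected because in-degrees equal out-degrees.

An ascent moves units to the $j$-th coordinate one at a time, and a descent does the reverse. Call $i$ bad for $x$ if $x_i\ge g$. Each coordinate is $1$-Lipschitz, so (1)--(4) hold. Condition (5) holds for large $p$, since the valence is bounded and $Z_j$ has $p(p^2-1)$ vertices.

All conditions survive the deletion of any set of edges of color $0$. These form a fixed proportion of the edges, and the ratio of consecutive primes tends to $1$. Hence every large rank occurs.
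\end{proof}

Fix such a graph $\Theta$, with edge set $E$, and identify $F_N$ with the deck group of its universal cover $\tT$. The tail and the head of an edge $e$ in $\Theta$ are denoted by $e^-$ and $e^+$. For vertices of $\tT$ we write $x\le y$ if there is a directed path from $x$ to $y$.

\section{Sliding edges in families}

\subsection{States}

\begin{defn}[States and pushes]
Let $w$ assign equivariantly to each edge $\te$ of $\tT$ a directed path $w(\te)$ that begins with $\te$. Let $\hd_w(\te)$ be its endpoint. Form a graph $T_w$ from $\tT$ by re-attaching the head of each $\te$ at $\hd_w(\te)$. We call $w$ a \emph{state} if $T_w$ is a tree. Then $G_w=T_w/F_N$ is a marked graph with the same vertices, edges and tails as $\Theta$. An edge $e$ is \emph{at home} if its head in $G_w$ is $e^+$.

Suppose that for each $e\in E$ we are given a directed path $\rho_e$ in $G_w$ starting at the head of $e$. Call $e$ \emph{pushed} if $\rho_e$ is nontrivial, and assume that no pushed edge occurs in any of these paths. The resulting \emph{push} is given by $w'(e)=w(e)w(\rho_e)$.
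\end{defn}

A push is again a state, because each head moves within a component of the forest of unpushed edges. There is a change of marking $G_{w'}\to G_w$ that fixes the vertices and sends $e$ to $e\rho_e$.

\begin{rem}\label{rem:prefix}
The maps $T_{w'}\to T_w\to\tT$ fix all vertices and send each edge to a directed path beginning with that edge. So if two directed paths agree up to a vertex and leave it along different edges, then their images separate at the same vertex along the same two edges.
\end{rem}

\subsection{Families}
A \emph{cube} in $\Z^n$ is a product of sets of the form $\{a\}$ or $\{a,a+1\}$. Two points are \emph{adjacent} if they differ by a standard basis vector. Given states $w_z$, $z\in\Z^n$, we write $T_z$, $G_z$ and $\hd_z$ for the associated objects.

\begin{defn}[Families]
The states $w_z$ form a \emph{family} if:
\begin{enumerate}
\item[(F1)] For adjacent $z,z'$ with $w_z\ne w_{z'}$ there is $k\in E$ with $w_z(k)=w_{z'}(k)$ such that, for each $\te$, the vertices $\hd_z(\te)$ and $\hd_{z'}(\te)$ are equal or are the endpoints of a lift of $k$ to $T_z$.
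\item[(F2)] For each cube $Q$ and each $\te$ there is a vertex that, for all $z\in Q$, can be reached from $\hd_z(\te)$ by a directed path in $T_z$.
\end{enumerate}
The edge $k$ in (F1) is unique and is called the \emph{host} of the pair. Let $\Phi(Q)$ be the set of hosts of pairs in $Q$. Thus $|\Phi(Q)|\le h$.
\end{defn}

By (F1), collapsing the lifts of $\Phi(Q)$ in $T_z$ gives a tree that does not depend on $z\in Q$. Neither does the image of $\hd_z(\te)$ in that tree.

\begin{lem}\label{lem:exit}
Among the vertices in {\rm(F2)} there is a first one, $x_Q(\te)$: for each $z\in Q$, it lies on the directed path in $T_z$ from $\hd_z(\te)$ to any other such vertex. The path $\varphi_{Q,z}(\te)$ from $\hd_z(\te)$ to $x_Q(\te)$ consists of lifts of edges of $\Phi(Q)$.
\end{lem}

\begin{proof}
Let $y,y'$ be two such vertices. By Remark~\ref{rem:prefix}, in every $T_z$ the directed paths to $y$ and $y'$ have the same last common vertex as in $\tT$. That vertex again satisfies (F2), so a first one exists. The paths $\varphi_{Q,z}(\te)$ have the same image in the collapsed tree. If they contained an edge not lying over $\Phi(Q)$, its tail would be an earlier vertex satisfying (F2).
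\end{proof}

We write $x_Q(e)$ and $\varphi_{Q,z}(e)$ for the projections to $G_z$.

\begin{defn}[Good families]
Let $P_Q(e)$ consist of $e^+$ and the vertices of the paths $\varphi_{Q,z}(e)$, $z\in Q$. A family, together with sets $H_z\subseteq E$ of \emph{flagged} edges, is \emph{good} if:
\begin{enumerate}
\item[(F3)] For each cube $Q$, every graph obtained from $\Theta$ by re-attaching the head of each edge $e$ at some point of $P_Q(e)$ has girth greater than $g$.
\item[(F4)] We have $|H_z|\le\kappa$, and every edge outside $H_z$ is at home in $G_z$.
\end{enumerate}
Put $H(Q)=\bigcup_{z\in Q}H_z$ and $W(Q)=\bigcup_{e\in H(Q)}(\{e^-\}\cup P_Q(e))$.
\end{defn}

\begin{rem}\label{rem:good}
Let the family be good.

(a) The sets $\Phi(Q)$, $P_Q(e)$, $H(Q)$ and $W(Q)$ increase with $Q$.

(b) Each $G_z$ has girth greater than $g\ge h$. So the hosts of a cube form a forest, and each $\varphi_{Q,z}(e)$ has at most $h$ edges. If all $|H_z|\le k$, then $|W(Q)|\le\omega(k)$.

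(c) If $e\notin H(Q)$, then $\hd_z(\te)$ is constant on $Q$, since no host is a loop. Hence $\varphi_{Q,z}(e)$ is trivial and $P_Q(e)=\{e^+\}$. It follows that the tail of every host of $Q$ lies in $W(Q)$.
\end{rem}

\subsection{Pushing a family}\label{sub:push}

A \emph{route} for a cube $Q$ and an edge $e$ is a sequence of edges $k_1,\dots,k_m$ with $k_1^-=x_Q(e)$ and $k_{i+1}^-=x_Q(k_i)$. Its \emph{realization} at $z\in Q$ is the directed path
\[
\varphi_{Q,z}(e)\,k_1\,\varphi_{Q,z}(k_1)\cdots k_m\,\varphi_{Q,z}(k_m)
\]
in $G_z$. Lift these paths so that they start at $\hd_z(\te)$. They all end at the same vertex $y$, and all their edges belong to the segment $[\te^-,y]$ of $\tT$. The \emph{list} of the route consists of the edges occurring in some lifted realization, ordered along this segment. It has at most $(m+1)(1+2^nh)$ entries.

Let $L$ be a positive integer, and put $M=(2L+2)(|E|+1)$ and $K=4M$. Number the edges $1,\dots,|E|$. For the edge $e$ with number $b$, the hyperplanes
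\[
z_i\equiv(2L+2)b\pmod M,\qquad 1\le i\le n,
\]
cut $\Z^n$ into closed boxes of side $M$, the \emph{$e$-cells}. Let $u_e(z)$ be the minimum of $L$ and the distance from $z$ to these hyperplanes. Write $\bar z=\lfloor z/K\rfloor$. The spacing of the hyperplanes gives:
\begin{enumerate}
\item[(G1)] For each $z$, at most $n$ edges have $u_e(z)<L$.
\item[(G2)] If $z,z'$ are adjacent, then $u_e(z)\ne u_e(z')$ for at most one $e$, and for no $e$ if $\bar z\ne\bar z'$.
\end{enumerate}
If $X\subseteq\Z^n$ has $\ell^\infty$-diameter at most $K$, let $Q_X$ be the smallest cube containing $\{\bar z:z\in X\}$. For a cell $C$, let $3C$ be the concentric box of side $3M$. It contains every cell that meets $C$.

Start with a good family. Declare some cells \emph{active}, and give each active $e$-cell $C$ a route for $Q_C$ and $e$ whose list has at most $L$ entries. Assume:
\begin{enumerate}
\item[($\ast$)] If $C$ is active, then no edge of $\Phi(Q_C)$, and no edge of the route of $C$, has an active cell meeting $C$.
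\end{enumerate}
Define $w'_z$ as the following push of $w_{\bar z}$. If $z$ is interior to an active $e$-cell, then $\rho_e$ is the part of the realization at $\bar z$ formed by edges among the first $u_e(z)$ entries of the list. Otherwise $\rho_e$ is trivial.

\begin{prop}\label{prop:push}
The states $w'_z$ form a family. Let $Q'$ be a cube, and let $A(Q')$ be the set of edges $e$ for which $Q'$ meets the interior of an active $e$-cell $C_e$. If $e\notin A(Q')$, the new set $P'_{Q'}(e)$ is contained in $P_{Q_{Q'}}(e)$. If $e\in A(Q')$, it consists of $e^+$ and vertices of realizations of the route of $C_e$.
\end{prop}

\begin{proof}
Each push is defined, by ($\ast$). Note that a cube meeting the interior of a cell is contained in that cell.

Let $z,z'$ be adjacent. If $w_{\bar z}=w_{\bar z'}$, then by (G2) the new states differ at most by moving one head across one edge. That edge is not pushed, by ($\ast$), so (F1) holds. Otherwise let $k$ be the host of $\bar z,\bar z'$. By (G2), $u_e(z)=u_e(z')$ for all $e$, and by ($\ast$), $k$ is not pushed at $z$ or $z'$. The two lifted realizations of a route have the same edges apart from lifts of $k$. This remains true when they are truncated at the same place in the list. So the new heads agree once the lifts of $k$ are collapsed. Since $k$ is not a loop, (F1) follows.

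For $e\notin A(Q')$, the paths $\varphi$ of the cube $Q_{Q'}$ consist of edges that are not pushed on $Q'$. So they are still directed paths from the heads of $\te$ to a common vertex. For $e\in A(Q')$, the same is true of the unused parts of the realizations. This proves (F2), and Lemma~\ref{lem:exit} gives the remaining assertions.
\end{proof}

\section{Tours and probes}

We use two kinds of steps. A tour sends heads on a long trip and returns them home. A probe sends a few heads across almost all of the graph. A \emph{round} consists of the following steps:
\begin{itemize}
\item one tour for each nonempty set $S\subseteq E$ with $|S|\le4s$, and then one tour for $S=\emptyset$;
\item for each $j=1,\dots,r$, a probe for $S^1_j$, a probe for $S_j^2$, and a tour for $S=\emptyset$.
\end{itemize}
Let $q$ be the number of steps in a round. The \emph{index} of a step is its position in the round.

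For $1\le i\le q$ and $1\le j\le r$ choose a closed directed path $\pi_{i,j}$ in $Z_j$ that contains every directed path of length two in $Z_j$. We choose them so that the periodic bi-infinite words $\pi_{i,j}^\infty$ are pairwise different up to shift. Let $\ell$ be a large integer, to be fixed later.

\subsection{Tours}
A \emph{tour path} of index $i$ and color $j$, between vertices $x,y$ for which $j$ is not bad, is a directed path in $\Theta$ of the form
\[
\theta=(\text{ascent from }x)\cdot\zeta\cdot\pi_{i,j}^{\ell}\cdot\sigma\cdot\zeta'\cdot(\text{descent to }y).
\]
Here $\zeta,\zeta'$ are shortest directed connecting paths in $Z_j$. The \emph{code} $\sigma$ is a directed path of length $\ell$ in $Z_j$ using only the labels $0$ and $1$.

In the tour of index $i$ for a set $S$, an $e$-cell $C$ is active if
\[
e\in S\cup H(Q_C)\quad\text{and}\quad e\notin\Phi(Q_{3C}).
\]
Let $J_C=S\cup H(Q_{3C})$, and let $W_C$ consist of $W(Q_{3C})$ and the endpoints in $\Theta$ of the edges of $S$. Give each active cell a color $j\ge1$ that is:
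\begin{enumerate}
\item[(i)] not the color of an edge of $J_C$;
\item[(ii)] not bad for any point of $W_C$;
\item[(iii)] not the color of the first edge of a reduced path in $\Theta$ of length at most $5g$ between points of $W_C$;
\item[(iv)] different from the colors of all other active cells meeting $C$.
\end{enumerate}
Every active cell meeting $C$ belongs to an edge of $J_C$. So at most $|J_C|+2|W_C|+|W_C|^2+3^n|J_C|<r$ colors are excluded, and the colors can be chosen one cell at a time.

The route of $C$ is a tour path of index $i$ and color $j$ from $x_{Q_C}(e)$ to $e^+$. By (i) and Remark~\ref{rem:good}(c) this is a route, and ($\ast$) holds.

Call $e$ \emph{toured} at $z$ if $z$ lies in an active $e$-cell and $u_e(z)=L$. The boxes $3C$ with $z\in C$ lie in a set of diameter $K$. So by (G1), all but at most $h+n=s-1$ edges of $S\cup H_{\bar z}$ are toured at $z$. The new set $H'_z$ consists of:
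\begin{itemize}
\item the edges of $S\cup H_{\bar z}$ that are not toured;
\item each edge $e$ that is pushed but not toured, together with the last $s$ edges of $\rho_e$ (all its edges, if it is shorter).
\end{itemize}
Then $|H'_z|\le\kappa_0$, and (F4) holds.

\begin{lem}\label{lem:tour}
A tour produces a good family.
\end{lem}

\begin{proof}
It remains to check (F3) for a cube $Q'$. Let $X$ be the union of $Q'$ and the cells $C_e$, $e\in A(Q')$. Put $Q=Q_X$ and $J=S\cup H(Q)$. Then $Q\subseteq Q_{3C_e}$ for each such $e$.

By Proposition~\ref{prop:push}, it suffices to consider a graph in which each head is attached at a point of $P_Q(e)$ or, if $e\in A(Q')$, on the tour path of $C_e$. Suppose that this graph has an embedded cycle of length at most $g$. The cycle contains an edge of $J$. So it consists of edges of $J$ and reduced paths in $\Theta\smallsetminus J$, each joining two different ends of such edges.

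By (ii), (iv) and Proposition~\ref{prop:base}(4), a head attached in the zone of its tour path is more than $g$ away from every other end of an edge of $J$. So no such head lies on the cycle. Each end $v$ on the cycle therefore has an \emph{anchor} $\hat v$, defined as follows. If $v$ is a tail, or a head attached in $P_Q(e)$, put $\hat v=v$. Otherwise $v$ lies on the ascent or the descent of its tour path, and $\hat v\in P_Q(e)$ is the initial or terminal point of that tour path, respectively. Let $\delta_v$ be the resulting path from $\hat v$ to $v$. It avoids $J$, by (i).

Let $\gamma$ be one of the paths in the cycle, joining $v$ to $v'$. Then $\delta_v\gamma\delta_{v'}^{-1}$ reduces to a path $\hat\gamma$ of length at most $5g$. By (iii) and (iv), the path $\delta_v^{-1}\hat\gamma\delta_{v'}$ is reduced, so it equals $\gamma$. Thus $|\hat\gamma|\le|\gamma|$.

Moving the ends to their anchors now gives a closed path of length at most $g$ that crosses some edge exactly once. This contradicts (F3) for $Q$.
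\end{proof}

\subsection{Probes}
Let $S=S^1_j$ or $S_j^2$. For $e\in S$, let $B(e)$ be the set of vertices joined to $e^-$ by a path of length at most $g$ in $\Theta\smallsetminus\{e\}$. By the girth bound, $e^+\notin B(e)$.

In the probe for $S$, an $e$-cell $C$ is active if $e\in S$ and $d(e^-,W(Q_{3C}))>g$. For an active cell put
\[
S_C=\{k\in S: d(k^-,W(Q_C))>g\},\qquad B_C=\bigcup_{k\in S_C}B(k).
\]
Define a directed graph $\Gamma_C$ on the vertices outside $B_C$. Its edges are those $k\in E$ for which $k^-$ and $x_{Q_C}(k)$ lie outside $B_C$, and $k$ runs from $k^-$ to $x_{Q_C}(k)$. Thus $\Gamma_C$ contains $H(Q_C)$, and every edge missing from $\Gamma_C$ has an endpoint in $B_C$ as an edge of $\Theta$.

The graph $\Gamma_C$ is strongly connected. To see this, let $x,y\notin B_C$. Choose a color that is not the color of an edge of $H(Q_C)$, is not bad for a tail in $S$, and is not the color of the first edge of a reduced path of length at most $3g$ from $x$ or $y$ to a tail in $S$. Fewer than $r$ colors are excluded. The zone of this color misses $B_C$. Suppose that a vertex on the ascent from $x$ were joined to $k^-$, $k\in S_C$, by a reduced path of length at most $g$ avoiding $k$. By the choice of color this path would pass through $x$, giving $x\in B_C$. So the ascent misses $B_C$, and so does the descent to $y$.

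The route of $C$ is a shortest directed path in $\Gamma_C$ that starts at $e^+$ and contains every directed path of length three in $\Gamma_C$. Every active cell meeting $C$ belongs to an edge of $S_C$. Such an edge is not in $\Gamma_C$, and it is not in $\Phi(Q_C)$ by Remark~\ref{rem:good}(c). So ($\ast$) holds. Put $H'_z=H_{\bar z}\cup S$.

\begin{lem}\label{lem:probe}
Each probe in a round produces a good family. At each $z$, some edge of $S$ is pushed along its whole route.
\end{lem}

\begin{proof}
The flagged sets have size at most $\kappa_0$ before the probe for $S_j^1$, at most $\kappa_0+a_1$ before the probe for $S_j^2$, and at most $\kappa$ afterwards. This gives (F4).

Consider a cycle of length at most $g$ violating (F3) for a cube $Q'$. It contains some $e\in A(Q')$, since the old family is good. Follow the cycle from $e^-$, away from $e$, to the next end of an edge of $A(Q')\cup H(Q_{Q'})$. This end lies in $B(e)$. But $B(e)$ contains no other tail from $S$ and no point of $W(Q_{Q'})$. It also contains no vertex of a realization of the route of $C_k$ for $k\in A(Q')$, because $e\in S_{C_k}$. This contradiction proves (F3).

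Finally, a vertex is within $g$ of at most one tail from $S$. So at most $n+\omega(\kappa_0)<a_1$ edges of $S^1_j$, and at most $n+\omega(\kappa_0+a_1)<a_2$ edges of $S_j^2$, fail to be pushed along a whole route at $z$.
\end{proof}

\begin{defn}[Weaving]
Directed paths $\rho^1,\rho^2$ \emph{weave} a graph $G$ if together they cross every edge, and the following hold for every set $O$ of fewer than $s$ edges:
\begin{enumerate}
\item[(W1)] Any two lifts of these paths to $\widetilde G$ are joined by a finite sequence of lifts in which consecutive terms share an edge not lying over $O$.
\item[(W2)] For every edge $e$ there are edges $k\notin O$ and $e'\ne e$ such that $ke$ and $ke'$ both occur in $\rho^1$ or both occur in $\rho^2$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:weave}
Let $G''\to G\to G'$ be the maps given by the probe for $S^2_j$ at a point $z$ and the preceding probe for $S_j^1$ at $\bar z$. Let $\rho^2$ and $\rho^1$ be whole realizations used in these two pushes. Then $\rho^1$ is also a path in $G$, and $\rho^1,\rho^2$ weave $G$.
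\end{lem}

\begin{proof}
Let $\Gamma_i,B_i,Q_i$ belong to the cell of $\rho^i$. No edge of $\Gamma_1$ is pushed in the first probe, and the hosts occurring in $\rho^i$ are edges of $\Gamma_i$. So $\rho^1$ is a path in $G$. No edge of $\Theta$ meets both $B_1$ and $B_2$, so every edge lies in $\Gamma_1$ or $\Gamma_2$ and is crossed.

By the girth bound, at most one edge joins a given vertex $x\notin B_i$ to $B_i$. So $x$ has an incoming edge $k_x$ of $\Gamma_i$ that is not in $O\cup H(Q_i)$. It also has at least two outgoing edges of $\Gamma_i$ not in $O$, and these can be chosen in both graphs if $x\notin B_1\cup B_2$. The path $\rho^i$ contains $k_xe$ for every edge $e$ of $\Gamma_i$ leaving $x$. This proves (W2).

Divide the lifts of $\rho^1,\rho^2$ into classes by the relation in (W1). Each edge of $\widetilde G$ not over $O$ then has a class. Give a lift $\tilde x$ of $x\notin B_i$ the class of the lift of $k_x$ that ends there. This is also the class of every edge leaving $\tilde x$ that lies over $\Gamma_i$ and not over $O$. So it does not depend on $i$.

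Let $k$ be an edge of $\Gamma_i$ leaving $x$. The path $\rho^i$ contains $k_xk\,\varphi(k)k'$ for some $k'\notin O$. So the tail of a lift $\tilde k$ has the same class as the endpoint of $\varphi(\tilde k)$. We claim that it also has the same class as the head of $\tilde k$. This follows from the same claim for the edges of $\varphi(k)$, which are hosts lying in $\Gamma_i$. Since the hosts form a forest, we can induct on the length of the longest directed path of hosts starting at the head of $k$.

Thus all vertices of $\widetilde G$ have the same class. Every lift of $\rho^i$ contains a lift of some $k_x$, so (W1) holds.
\end{proof}

\subsection{The choice of codes}

We can take $L$, and hence $K$, to be the same for all steps and bounded by a linear function of $\ell$. Start at level $t=0$ with the constant family $w(\te)=\te$ and no flagged edges. Repeating the round forever gives good families $(w_{t,z})_{z\in\Z^n}$ for all $t\ge0$.

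Fix a set $S^*$ of $4s$ edges with distinct tails. The codes matter only in the tours for $S^*$. Consider such a tour, and fix a lift $\te$ of each $e\in S^*$. For an active $e$-cell $C$, let $y_C\in\tT$ be the vertex at the end of the code in the lifted route.

\begin{lem}\label{lem:code}
If $\ell$ is large enough, the codes can be chosen so that the following holds in every tour for $S^*$. If $e\in S^*$ and $C\ne C'$ are active $e$-cells at distance at most $2K^{q+1}$, then no vertex $y$ satisfies both $y_C\le y$ and $y_{C'}\le y$.
\end{lem}

\begin{proof}
All the vertices $y_C$ are $\ge\te^-$. So two of them have a common upper bound only if they are comparable. By Remark~\ref{rem:prefix}, the $2^\ell$ possible values of $y_C$ are pairwise incomparable, so at most one of them is below a given vertex.

Choose the codes independently and uniformly. Then $y_C$ and $y_{C'}$ are comparable with probability at most $2^{1-\ell}$. This event shares a code with at most $2(4K^{q+1}+3)^n$ of the other events, and this number is polynomial in $\ell$. For large $\ell$, the Lov\'asz local lemma~\cite{EL} shows that any finite set of these events can be avoided. By compactness all of them can be avoided.
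\end{proof}

\section{Admissible sequences and their limit trees}

A \emph{vertical ray} is a sequence $z_t\in\Z^n$ with $\bar z_{t+1}=z_t$. Along such a ray, put $G_t=G_{w_{t,z_t}}$. The preceding section shows that this sequence is admissible in the following sense.

\begin{defn}[Admissible sequences]\label{defn:adm}
Consider marked graphs $G_t$, indexed by an interval of integers, with the same vertices, edges and tails as $\Theta$. They come with sets $H_t\subseteq E$ and changes of marking $f_t:G_{t+1}\to G_t$ that fix the vertices and send $e$ to a directed path $e\rho_{t,e}$. The steps $f_t$ carry indices that run cyclically through a round. The sequence is \emph{admissible} if:
\begin{enumerate}
\item[(S1)] Each $G_t$ has girth greater than $g$. No edge pushed at step $t$ occurs in any $\rho_{t,e}$.
\item[(S2)] In a tour of index $i$, each nontrivial $\rho_{t,e}$ is an initial segment of a path $\varphi\theta$, where $|\varphi|\le h$ and $\theta$ is a tour path of index $i$. Different edges have tour paths of different colors. Some pushed edges are designated as toured, and for these $\rho_{t,e}=\varphi\theta$.
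\item[(S3)] In a tour for $S$, fewer than $s$ edges of $S\cup H_t$ are not toured. The set $H_{t+1}$ has at most $\kappa_0$ elements. It contains the edges of $H_t$ that are not toured, and the last $s$ edges of $\rho_{t,e}$ whenever $e$ is pushed but not toured.
\item[(S4)] In a probe, the lengths of the paths $\rho_{t,e}$ obey the bound, independent of $\ell$, given by our construction. If steps $t-1$ and $t$ are the two probes for $Z_j$, then there are edges $e_1,e_2$ of $Z_j$ such that $\rho^1=\rho_{t-1,e_1}$ and $\rho^2=\rho_{t,e_2}$ weave $G_t$. We then call $t$ a \emph{weaving time}.
\end{enumerate}
\end{defn}

Apart from the markings, there are only finitely many possibilities for the data of one step. So, after translating by elements of $Out(F_N)$, we can take limits of admissible sequences by a diagonal argument, and the limits are admissible.

We write $T_t$ for the universal cover of $G_t$. Length functions $\lambda_t:E\to\R_{\ge0}$ are \emph{compatible} if $\lambda_{t+1}(e)=\lambda_t(e\rho_{t,e})$. Their volumes $v_t=\sum_e\lambda_t(e)$ are nondecreasing in $t$.

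\begin{lem}\label{lem:cover}
Suppose that an admissible sequence, with compatible lengths, is defined on $[t-3q,t]$. Call a directed path in $G_t$ \emph{full} if, for some weaving time $t'\in(t-3q,t)$, its image in $G_{t'-1}$ contains the images of both $\rho^1$ and $\rho^2$.
\begin{enumerate}
\item A directed path containing all edges of a zone is full. Fewer than $s$ edges of $G_t$ are not full.
\item A full path has length at least $v_{t-3q}/2$, and $v_t\ge2v_{t-3q}$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of an edge always contains that edge. The two probes for $Z_j$ occur consecutively in any $q+1$ consecutive steps, so the first assertion follows from (S4). Given $s$ edges, one of them was toured in the last $q$ steps, by (S3). Its image contains all edges of a zone, so it is full. Part (2) follows because $\rho^1$ and $\rho^2$ together cross every edge, and there are at least four full edges.
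\end{proof}

\subsection{Loops}
Let $c_t$ be the reduced loop in $G_t$ representing a nontrivial conjugacy class $c$. Unless $c_t$ or its inverse is directed, we can write it cyclically as
\[
\alpha_1\beta_1^{-1}\cdots\alpha_m\beta_m^{-1},
\]
where the \emph{legs} $\alpha_i,\beta_i$ are nontrivial directed paths. We say that $c_t$ has $m$ \emph{sinks}.

Let $\alpha',\beta'$ be the two legs at a sink of $c_{t+1}$. Write $f_t(\alpha')=\alpha\gamma$ and $f_t(\beta')=\beta\gamma$, with $\gamma$ as long as possible. If all the resulting paths $\alpha,\beta$ are nontrivial, they are the legs of $c_t$, by Remark~\ref{rem:prefix}. Otherwise $c_t$ has fewer sinks than $c_{t+1}$.

\begin{lem}\label{lem:cancel}
The path $\gamma$ contains no pushed edge. If it is nontrivial, it is a terminal segment of $\rho_{t,k}$, where $k$ is the last edge of $\alpha'$ or of $\beta'$.
\end{lem}

\begin{proof}
By (S1), each occurrence of a pushed edge $e$ in the image of a directed path begins a block $e\rho_{t,e}$. If $\gamma$ contained a pushed edge, then from the last such edge onwards the two images would have the same blocks. So $\alpha'$ and $\beta'$ would have the same last edge, which is false. If $\gamma$ is nontrivial, one of the two last edges is pushed, and the second assertion follows from the first.
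\end{proof}

\begin{lem}\label{lem:meet}
Suppose that $c_t$ has a constant positive number of sinks during a round. Then at some step $t$ of this round an edge of $c_t$ is toured.
\end{lem}

\begin{proof}
Suppose not. Let $t_0$ be the first step of the round, and let $t_1$ be its first tour for $S=\emptyset$. We claim that for $t_0\le t\le t_1$, each edge of $c_t$ lies in $H_t$ or occurs in all of $c_{t_0},\dots,c_t$.

Assume this for some $t<t_1$. A flagged edge of $c_t$ is not toured, so it stays flagged. By Lemma~\ref{lem:cancel}, an edge of $c_{t+1}$ that does not occur in $c_t$ lies in a terminal segment $\nu$ of a leg which is also a terminal segment of some $\rho_{t,k}$. Here $k$ is a pushed edge of $c_{t+1}$, so it is not cancelled and occurs in $c_t$. Hence $k$ is not toured. If $|\nu|\ge s$, then by (S1) and (S3) the loop $c_{t+1}$ contains $s$ distinct flagged edges, and one of them is toured at step $t+1$. So $|\nu|<s$, and all edges of $\nu$ are flagged. This proves the claim.

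Fewer than $s$ edges occur in all of $c_{t_0},\dots,c_{t_1}$, since every set of $s$ edges has its own tour. Thus $c_{t_1}$ has fewer than $\kappa_0+s=g$ distinct edges. This contradicts (S1).
\end{proof}

\begin{lem}\label{lem:period}
There is $C_0$, independent of $\ell$, with the following property. Let $\xi$ be a word in $E$ containing all edges of some zone. If $\xi^{C_0}$ occurs in a path $\rho_{t,e}$ at a step of index $i$, then $\xi^\infty=\pi_{i,j}^\infty$ up to shift, for some $j$.
\end{lem}

\begin{proof}
The paths in probes have length bounded independently of $\ell$. A path in a tour has at most four pieces: two of bounded length, a subword of $\pi_{i,j}^\infty$, and part of a code. A code omits the label $2$, so it does not contain $\xi$. Hence, for large $C_0$, the words $\xi^\infty$ and $\pi_{i,j}^\infty$ have a common subword of length $|\xi|+|\pi_{i,j}|$. They then agree, by the Fine--Wilf theorem~\cite{FW}.
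\end{proof}

\begin{conv}
Put $\ell_0=3qC_0+5$. We fix $\ell\ge4\ell_0$ large enough for Lemma~\ref{lem:code}.
\end{conv}

\subsection{The limit tree}
Let $(G_t)_{t\le0}$ be admissible. By compactness of the simplex there are compatible nonzero length functions $\lambda_t$. By Lemma~\ref{lem:cover}, $v_t\to0$ as $t\to-\infty$, and fewer than $s$ edges of $G_t$ have length zero. These edges form a forest, so $(T_t,\lambda_t)$ defines a point of $cv(F_N)$.

The maps $T_{t+1}\to T_t$ are surjective, $1$-Lipschitz and isometric on directed paths. The pseudometrics induced on $T_0$ therefore decrease to a limit, which defines an $\R$-tree $U$. The length functions of the $T_t$ converge to that of $U$. Each map $T_t\to U$ is surjective, $1$-Lipschitz and isometric on directed paths. A directed loop has more than $s$ distinct edges, so it has positive translation length in $U$.

\begin{prop}\label{prop:limit}
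The tree $U$ is free and indecomposable.
\end{prop}

\begin{proof}
\emph{Indecomposability.} A nondegenerate arc $I\subseteq U$ contains a nondegenerate subarc of the image of an edge of $T_0$. Since $v_t\to0$, it contains the image of a directed path with $s$ edges in some $T_t$. These edges project to distinct edges of $G_t$, so one of them is full. Hence $I$ contains the images of lifts of $\rho^1$ and $\rho^2$, for some weaving time $t'$.

Any arc $J\subseteq U$ is covered by the images of finitely many edges of $T_{t'}$, and so by the images of finitely many lifts of $\rho^1,\rho^2$. Apply (W1), with $O$ the set of edges of length zero, to join these lifts into one sequence. The corresponding translates of $I$ have the required overlaps. In particular $U$ is minimal, so $U\in\overline{cv}(F_N)$.

\smallskip
\emph{Freeness.} Suppose that $c\ne1$ and $\|c\|_U=0$. Then no $c_t$ is directed in either direction. The number of sinks does not increase as $t$ decreases, so it is constant for $t\le t_0$, say. By Lemma~\ref{lem:meet} there is a step $t<t_0-q$ at which an edge $e$ of $c_t$ is toured. Let $i$ and $j$ be the index and the color of its tour path, and put $\pi=\pi_{i,j}$.

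\smallskip
\noindent\emph{Step 1: a leg of $c_t$ or of $c_{t+1}$ contains $\pi^{\ell_0}$.}
Let $\alpha$ be a leg of $c_t$ containing $e$, and use the notation of Lemma~\ref{lem:cancel}. The path $\alpha\gamma$ contains $e\rho_{t,e}$. If $\alpha$ does not contain $\pi^{\ell_0}$, then $\gamma$ contains $\pi^{2\ell_0}$. Since $|\pi|>h$, condition (S2) shows that $\rho_{t,e}$ is the only one of the paths $\rho_{t,k}$ containing $\pi$. So $\gamma$ is a terminal segment of $\rho_{t,e}$.

One of the legs $\alpha',\beta'$ does not end with $e$; call it $\alpha''$. As $\gamma$ contains no pushed edge, we have $\gamma=\gamma_1\nu$, where $\nu$ is a terminal segment of $\alpha''$, and $\gamma_1$ is trivial or is a terminal segment of $\rho_{t,k}$ for the preceding edge $k$ of $\alpha''$. Suppose that $\nu$ does not contain $\pi^{\ell_0}$. Then $\gamma_1$ does. So $k=e$, and $\gamma_1$ ends with the last edge of $\rho_{t,e}$. By Proposition~\ref{prop:base}(3), this edge occurs only once in $\rho_{t,e}$ after the first $h$ edges. Since $\gamma_1\nu$ is a terminal segment of $\rho_{t,e}$, the path $\nu$ is trivial. Thus $\alpha''$ ends with $e$, a contradiction.

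\smallskip
\noindent\emph{Step 2: no leg of $c_{t+1}$ contains $\pi^{\ell_0}$.}
Let $t<t'<t+q$, and suppose that a leg of $c_{t'}$ contains $\pi^m$ with $m\ge2$. This leg is an initial segment of the image of a leg of $c_{t'+1}$. So within it a pushed edge is always followed by the same edge. In $\pi^2$ every edge of $Z_j$ is followed by three different edges. Hence no edge of $Z_j$ is pushed at step $t'$.

It follows that $\pi^m$ consists of a subpath of one $\rho_{t',k}$ followed by a subpath of a leg of $c_{t'+1}$. The index of step $t'$ is not $i$, so by Lemma~\ref{lem:period} that leg contains $\pi^{m-C_0}$. Starting from $m=\ell_0$, we conclude that no edge of $Z_j$ is pushed at any of the steps $t+1,\dots,t+q-1$. But these steps include the probes for $Z_j$, which contradicts (S4).

\smallskip
\noindent\emph{Step 3: no leg of $c_t$ contains $\pi^{\ell_0}$.}
For $t'<t$ let $\xi_{t'}$ be the image of $\pi$ in $G_{t'}$. It contains all edges of $Z_j$. We claim that $\xi_{t'}^{C_0}$ does not occur in any $\rho_{t',k}$.

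If no edge of $Z_j$ is pushed at steps $t',\dots,t-1$, then $\xi_{t'}=\pi$ and $t'>t-q$. So the index of step $t'$ is not $i$. Otherwise, consider the earliest of these steps that changes the word. An edge of the word that is pushed at that step is always followed by the same edge in $\xi_{t'}^\infty$. So $\xi_{t'}^\infty$ is none of the words $\pi_{i',j'}^\infty$. In both cases the claim follows from Lemma~\ref{lem:period}.

By Lemma~\ref{lem:cancel}, at most $C_0$ periods are cancelled at each step. So if a leg of $c_t$ contained $\pi^{\ell_0}$, a leg of $c_{t-3q}$ would contain $\xi_{t-3q}^5$. This path has length $5\lambda_t(\pi)>2v_{t-3q}$, by Lemma~\ref{lem:cover}. Lemma~\ref{lem:bbt} would then give $\|c\|_U>0$.

\smallskip
The three steps contradict each other, so $U$ is free.
\end{proof}

\section{The quasi-isometric embedding}

\subsection{Progress along vertical rays}

\begin{prop}\label{prop:qg}
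The projections $x_t=\pr(G_t)$ of admissible sequences are quasi-geodesics in $\CS(F_N)$, with uniform constants.
\end{prop}

\begin{proof}
The distances $d(x_t,x_{t+1})$ are uniformly bounded. Let $t_1<t_2<t_3$. Give the edges of $G_{t_1}$ unit length and pull the lengths back. The maps $G_{t_3}\to G_{t_2}\to G_{t_1}$ are $1$-Lipschitz and preserve the length of a directed loop. So the Lipschitz distances between the normalized graphs are the logarithms of the ratios of their volumes, and they add. Hence the three graphs lie on a geodesic, and Proposition~\ref{prop:cs}(1) gives
\[
d(x_{t_1},x_{t_2})+d(x_{t_2},x_{t_3})\le d(x_{t_1},x_{t_3})+A.\tag{$\dag$}
\]

We claim that there is $m$ such that $d(x_t,x_{t+m})\ge A+1$ in every admissible sequence. Otherwise, by ($\dag$), there are arbitrarily long admissible sequences whose projections stay within $2A+1$ of their last point. A limit of translates of these is an admissible sequence $(G_t)_{t\le0}$ with bounded projection. This contradicts Propositions~\ref{prop:limit} and~\ref{prop:cs}(2).

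The claim and ($\dag$) give $d(x_t,x_{t+km})\ge k$ for all $k\ge1$.
\end{proof}

\begin{lem}\label{lem:lam}
Let $(G_t)_{t\ge0}$ be admissible. There is a nonempty lamination $\Lambda$, depending only on the endpoint of $(x_t)$ in $\partial\CS(F_N)$, such that:
\begin{enumerate}
\item In each $T_t$, every leaf of $\Lambda$ is directed for one of its two orientations.
\item For each edge $\te$ there are directed leaves $l_1,l_2$ of $\Lambda$ that agree in $T_0$ up to the vertex $\te^-$ and leave it along different edges, and such that $l_1$ crosses $\te$ in every $T_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Give all edges of each $T_t$ unit length, and let $c^t$ be an embedded directed loop in $G_t$. Along a subsequence, $T_t/b_t$ converges to some $U\in\overline{cv}(F_N)$ for suitable $b_t>0$, and $\eta_{c^t}/\|c^t\|_{T_0}$ converges to a current $\mu\ne0$. By Proposition~\ref{prop:cs}(3), $U$ is free and indecomposable. So it has arbitrarily small positive translation lengths, and $b_t\to\infty$. Continuity of the intersection form gives
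\[
\langle U,\mu\rangle\le\lim|E|/b_t=0 .
\]
Thus $\Lambda=supp(\mu)$ equals $L'(U)$, which depends only on the endpoint. The loop $c^t$ is directed in all of $G_0,\dots,G_t$, so (1) holds.

For (2), use instead the compatible lengths pulled back from unit lengths on $G_0$. By Lemma~\ref{lem:cover}, every leaf crosses full edges at all large times. So for infinitely many weaving times $t$, the leaves cross the images of $\rho^1$ and $\rho^2$ in $G_{t-1}$. Apply (W2), with $O$ the set of edges of $G_t$ that are not full. We obtain two leaves that, in $T_{t-1}$, follow the image of a full edge up to $\te^-$, and then continue along $\te$ and along another edge. The lengths of these full edges tend to infinity. Let $l_1,l_2$ be subsequential limits of the two leaves.
\end{proof}

\subsection{Divergence of vertical rays}

\begin{prop}\label{prop:div}
There is $R$ with the following property. Let $(z_t)$ and $(z'_t)$ be vertical rays, with projections $x_t$ and $x'_t$. Suppose that $z_m,z'_m$ lie in a common cube, but $z_{m+1},z'_{m+1}$ do not. Then the Gromov product $(x_t\,|\,x'_{t'})_{x_m}$ is at most $R$ for all $t,t'\ge m$.
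\end{prop}

\begin{proof}
Let $\Phi$ be the set of hosts of a cube containing $z_m$ and $z'_m$. Collapsing the lifts of $\Phi$ in $T_m$ and in $T'_m$ gives the same tree $\overline T$. We first record a difference between the two rays that is visible within $q+1$ steps.

For $2\le k\le q+1$ we have $M<\|z_{m+k}-z'_{m+k}\|_\infty\le2K^{q+1}$. Choose $k$ in this range so that level $m+k$ is produced by a tour for $S^*$. At most $2(s-1)$ edges of $S^*$ fail to be toured at one of $z_{m+k},z'_{m+k}$. At most $2h$ have their tail on an edge of $\Phi$ in $G_m$. Since $|S^*|=4s$, some $e\in S^*$ is of neither kind. It is toured at the two points, in distinct cells $C$ and $C'$.

Let $p\subseteq T_m$ and $p'\subseteq T'_m$ be the images of the edge $\te$ of $T_{m+k}$ and of $T'_{m+k}$. We claim:
\begin{enumerate}
\item[($\ddag$)] Neither of the images of $p,p'$ in $\overline T$ is an initial segment of the other.
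\end{enumerate}
The path $p$ passes through $y_C$ and then has more than $g\ge h$ further edges, which come from the descent. One of them does not lie over $\Phi$. If the image of $p$ were an initial segment of the image of $p'$, this edge would lie on $p'$. The endpoint $y$ of $p'$ would then satisfy $y_C\le y$ and $y_{C'}\le y$, contrary to Lemma~\ref{lem:code}. The other case is symmetric, so ($\ddag$) holds.

Now suppose that no bound $R$ exists. By Proposition~\ref{prop:qg} and hyperbolicity, there are pairs of rays as above whose projections fellow-travel, with a uniform constant, for arbitrarily long times after $m$. Shift $m$ to $0$, translate by $Out(F_N)$, and pass to a limit. We obtain admissible sequences $(G_t)_{t\ge0}$ and $(G'_t)_{t\ge0}$ with the same endpoint in $\partial\CS(F_N)$. They retain the data $\Phi,\overline T,k,e$ and the property ($\ddag$), since these involve only finitely many possibilities.

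Let $\Lambda$ be their common lamination. Take leaves $l_1,l_2$ from Lemma~\ref{lem:lam}(2) for the first sequence and the edge $\te$. No collapsed edge is incident to $\te^-$. So in $T'_0$ these leaves also separate at $\te^-$, along the same two edges, and both are directed there. Hence they are directed in $T'_k$. They have the same backward end, so in $T'_k$ they separate at some vertex. By Remark~\ref{rem:prefix}, this vertex is $\te^-$, and $l_1$ leaves it along $\te$.

Thus $l_1$ crosses $\te$ in both $T_k$ and $T'_k$. The images of $p$ and $p'$ in $\overline T$ are therefore initial segments of one ray, which contradicts ($\ddag$).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $N$ be large enough for Proposition~\ref{prop:base}. Let $\mathcal H$ be the graph with vertices $(t,z)$, where $t\ge0$ and $z\in\{0,\dots,K^t-1\}^n$. Join $(t,z)$ to $(t,z')$ when $z,z'$ are adjacent, and join $(t+1,z)$ to $(t,\bar z)$. The map $(t,z)\mapsto(K^{-t}z,K^{-t})$ is a quasi-isometry from $\mathcal H$ to the subset $[0,1]^n\times(0,1]$ of the upper half-space $\HH^{n+1}$. This subset contains a hemisphere, which is a totally geodesic copy of $\HH^n$. So it suffices to embed $\mathcal H$.

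Send $(t,z)$ to the marked graph $G_{w_{t,z}}$. This map is coarsely Lipschitz into the spine: horizontal neighbors agree after the collapse of at most one edge, and vertical neighbors differ by a push of bounded size.

Let $(t,z)$ and $(t',z')$ be two vertices, and extend them to vertical rays. Let $m\le\min(t,t')$ be the largest level at which these rays lie in a common cube. Then
\[
d_{\mathcal H}\bigl((t,z),(t',z')\bigr)\le(t-m)+(t'-m)+n,
\]
and $d(x_m,x'_m)$ is uniformly bounded. The Gromov product $(x_t\,|\,x'_{t'})_{x_m}$ is uniformly bounded as well. This is clear if $m=\min(t,t')$, and it is Proposition~\ref{prop:div} otherwise. By Proposition~\ref{prop:qg} there are constants $\epsilon,R'>0$ with
\[
d(x_t,x'_{t'})\ge\epsilon\bigl((t-m)+(t'-m)\bigr)-R'.
\]
Hence the composition $\mathcal H\to\CS(F_N)$ is a quasi-isometric embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
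A quasi-isometric embedding of $\HH^n$ in a hyperbolic space induces a topological embedding of $S^{n-1}$ in its boundary. It also forces the asymptotic dimension to be at least $n$. This proves~(1).

A geodesic space that embeds quasi-isometrically in a hyperbolic geodesic space is hyperbolic. Conversely, every hyperbolic graph of bounded valence embeds quasi-isometrically in some $\HH^n$, by the theorem of Bonk and Schramm~\cite{BS}. Composing with Theorem~\ref{thm:A} proves~(2).
\end{proof}

\end{document}
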